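# A Fully Abstract Semantics for Universal Timed Concurrent Constraint Programs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Universal timed concurrent constraint programming (utcc) is a deterministic calculus for reactive systems whose processes can exchange private names. Falaschi, Olarte and Palamidessi gave it a compositional semantics over sequences of constraints, stated to be complete for locally independent programs. We show that completeness fails already for monotonic programs, and that no compositional semantics can coincide with the strongest postcondition. We then give a compositional semantics that determines the input-output behavior, including divergence, of every utcc program over every first-order constraint system. When constraints are built from uninterpreted atoms, we derive from it a fully abstract model: two processes are equivalent in all contexts if and only if they respond alike to finite sets of Horn clauses. No restriction is placed on hiding, time-outs, recursion or termination. We also obtain a sound abstract semantics with an optimal rule for time-outs.

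**Keywords:** Timed Concurrent Constraint Programming, Denotational Semantics, Full Abstraction, Mobility, Abstract Interpretation

## 1 Introduction

In concurrent constraint programming (ccp), agents communicate by telling and asking constraints in a shared store (Saraswat et al. 1991). The timed calculus tcc (Saraswat et al. 1994) runs one such computation in each time-unit and adds a time-out, **unless**, that reacts to missing information. The calculus utcc (Olarte and Valencia 2008b) gives parameters to the ask operator. A process can then pick up a private variable of another process and use it, as in the scope extrusion of the π-calculus.

Falaschi, Olarte and Palamidessi (2015), henceforth FOP, base an abstract interpretation framework for utcc on a compositional semantics. A process denotes a set of sequences of constraints, meant to be the inputs to which it adds nothing: its *strongest postcondition*. Their soundness theorem covers all programs. Their completeness theorem is stated for the *locally independent* programs, in which no **unless** occurs in the scope of a local variable.

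The natural goal is to remove this restriction. We show that this cannot be done in their semantic domain, and we do it in another one.

1. The strongest postcondition is not compositional, even without **unless** (Proposition 1). The example also refutes the completeness theorem of FOP as stated.
2. There is a compositional semantics that is exact for all utcc programs (Theorem 1).
3. Over the free constraint system, contextual equivalence is equality of sets of *plays*, in which the environment supplies Horn clauses instead of constraints (Theorem 2). This is our main result, and it has no hypothesis on the programs.
4. For a large class of programs, plays can be replaced by a set of resting points, the *stable histories*. These form a fully abstract counterpart of the strongest postcondition (Theorem 3).

To our knowledge, these are the first models of utcc that are fully abstract for contextual equivalence. Two difficulties arise. A context is deterministic, so it cannot single out one of two symmetric private names. On the other hand, it can run copies of a process on names created by other copies, so parallel contexts are not enough (Example 2).

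Several techniques are borrowed. Closure operators indexed by histories come from Saraswat et al. (1994; 1996). Naming a fresh value after the place where it is created is the idea of the Skolem chase (Marnette 2009). Replacing the holes of a context by calls to a server is the trigger technique of Sangiorgi (1992). Building a test for each behavior follows De Nicola and Hennessy (1984).

Section 2 recalls the calculus and gives the counterexample. Section 3 develops the exact semantics, and Section 4 proves full abstraction. Section 5 treats abstract interpretation, and Section 6 discusses related work and open questions.

## 2 Preliminaries

### 2.1 Constraints and Processes

We fix a countable signature and a set of *basic constraints* $b$, closed under substitution, each with finitely many variables. A *constraint* has the form $\exists\vec x(b_1\sqcup\dots\sqcup b_k)$, where $\sqcup$ is conjunction. A *store* is a set of basic constraints. We need two properties of entailment.

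- **(E1)** $d\vdash c$ iff $d_0\vdash c$ for some finite $d_0\subseteq d$.
- **(E2)** Entailment is invariant under bijective renamings of variables.

First-order entailment modulo any theory satisfies both. We write $\equiv$ for mutual entailment.

**Definition 1 (Processes).**
$$P,Q::=\mathbf{skip}\mid\mathbf{tell}(b)\mid P\parallel Q\mid(\mathbf{local}\,x)P\mid(\mathbf{abs}\,\vec x;c)P\mid\mathbf{next}\,P\mid\mathbf{unless}\ c\ \mathbf{next}\,P\mid p(\vec t)$$
A program also has finitely many declarations $p(\vec x)\mathrel{:=}P$ with $fv(P)\subseteq\vec x$. Recursive calls occur under **next** or **unless**.

We write $\mathbf{when}\ c\ \mathbf{do}\ P$ for an abstraction without parameters. The process $\mathbf{tell}(\exists\vec x(b_1\sqcup\dots\sqcup b_k))$ abbreviates $(\mathbf{local}\,\vec x)\prod_j\mathbf{tell}(b_j)$. This accounts for the rule of FOP that opens the quantifiers of the store.

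### 2.2 Operational Semantics

A configuration consists of a set $X$ of local variables, a finite multiset of agents, and a store $d$. The internal steps are the following.

- **skip** is discarded, $P\parallel Q$ splits, and a call is replaced by its instantiated body.
- $\mathbf{tell}(b)$ is removed and $b$ is added to $d$.
- $(\mathbf{local}\,x)P$ becomes $P[y/x]$, for a fresh $y$ that is added to $X$.
- $(\mathbf{abs}\,\vec x;c)P$ *fires* on $\vec t$ if $d\vdash c[\vec t/\vec x]$ and it has not yet fired on $\vec t$. It stays, and $P[\vec t/\vec x]$ is added.

Substitution is syntactic and avoids capture, as in the derivations displayed by FOP. They record past firings by diagonal elements, which is the same as recording tuples when the theory equates no two distinct terms.

A time-unit is *completed* when no step is possible, and its output is $\exists X(d)$. Abstractions are then discarded and $\mathbf{next}\,P$ becomes $P$. The agent $\mathbf{unless}\ c\ \mathbf{next}\,P$ becomes $P$ if $d\nvdash c$, and is discarded otherwise. Finally the store is emptied.

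Supplying an input $s=c_1\dots c_n$ amounts to running $\mathit{In}(s)=\prod_i\mathbf{next}^{i-1}\mathbf{tell}(c_i)$ in parallel and scheduling it first. When no input is mentioned, it is $\mathit{true}$ in every time-unit.

### 2.3 Observables and Behavior

The *input-output behavior* $io(P)$ is the set of pairs $(s,s')$ such that $P$ on input $s$ completes $|s|$ time-units with outputs $s'$, taken up to $\equiv$. Infinite behaviors are determined by their finite prefixes. The *strongest postcondition* is $sp(P)=\{s\mid(s,s)\in io(P)\}$.

**Proposition 1 (Failure of compositionality).** *Take first-order entailment without axioms, with or without equality, and let*
$$\begin{aligned}
A&=(\mathbf{local}\,x)\big(\mathbf{tell}(\mathsf{out}(x))\parallel\mathbf{when}\ \mathsf{ack}(x)\ \mathbf{do}\ \mathbf{tell}(\mathsf{ok})\big),\\
A'&=(\mathbf{local}\,x)\,\mathbf{tell}(\mathsf{out}(x)),\\
R&=(\mathbf{abs}\,z;\mathsf{out}(z))\,\mathbf{tell}(\mathsf{ack}(z)).
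\end{aligned}$$
*Then $io(A)=io(A')$ but $sp(A\parallel R)\ne sp(A'\parallel R)$. Hence no compositional semantics identifies exactly the processes with the same $sp$, or with the same $io$.*

*Proof.* Let $d$ be a consistent input store and let $x$ be fresh. A model of $d$ can be extended with a new element satisfying $\mathsf{out}$ but not $\mathsf{ack}$. So $d\cup\{\mathsf{out}(x)\}\nvdash\mathsf{ack}(x)$, and $A$ and $A'$ give the same output. On an inconsistent input both output $\mathit{false}$.

Now let $e=\exists y(\mathsf{out}(y)\sqcup\mathsf{ack}(y))$. In both compositions $R$ fires on the local variable $x$. On input $e$, the output of $A'\parallel R$ is equivalent to $e$, while that of $A\parallel R$ is equivalent to $e\sqcup\mathsf{ok}$. ∎

**Example 1 (The completeness theorem of FOP).** In the semantics of FOP, the sequence $w=e.\mathit{true}^\omega$ belongs to the denotation of $A$, as witnessed by its $x$-variant $(e\sqcup\mathsf{out}(x)).\mathit{true}^\omega$. It belongs to the denotation of $R$ by item (6) of the scope extrusion example in their Section 3. Parallel composition is intersection, so $w$ belongs to the denotation of $A\parallel R$.

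This process has no **unless** and is therefore locally independent. Yet it adds $\mathsf{ok}$ to $w$, contrary to their completeness theorem. The gap is in the parallel case of their completeness lemma, which merges terminated computations of the two components. The merged configuration need not be final, because an abstraction of one component may fire on a local variable of the other. The example does not concern their soundness theorem.

## 3 A Denotational Model for the Whole of UTCC

Proposition 1 shows that a denotation must say how a process reacts to information about its own private variables. We therefore give these variables canonical names.

### 3.1 Compositional Semantics

**Notation 1 (Addresses, names and events).** An *address* is a finite word whose letters are $0$, $1$ or tuples of terms. For each address $a$ there is a new variable $\nu(a)$, called a *name*. Terms may contain names, so these notions are defined by simultaneous induction. A name is atomic: substitutions do not enter its address. By (E2), enlarging the set of variables in this way does not change the operational semantics.

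An *event* is a pair $(a,B)$, where $B$ is empty or consists of one basic constraint. For a set $E$ of events, $\mathit{told}(E)$ is the union of their second components.

A *history* $h$ is a finite sequence of stores, with prefixes $h_{<i}$ and $h_{\le i}$. For a finite store $d$, we write $\exists d$ for its conjunction with all names existentially quantified.

Let $\eta$ map variables to terms. The set $[\![P]\!]_{\eta,a}(h)$ collects the events that $P$, placed at address $a$, produces in the last time-unit of $h$.

**Definition 2 (Concrete semantics).** Put $[\![P]\!]_{\eta,a}(\epsilon)=\emptyset$. For $h=d.h'$, put
$$\begin{aligned}
[\![\mathbf{skip}]\!]_{\eta,a}(h)&=\emptyset\\
[\![\mathbf{tell}(b)]\!]_{\eta,a}(h)&=\{(a,\{b\eta\})\mid h'=\epsilon\}\\
[\![P\parallel Q]\!]_{\eta,a}(h)&=[\![P]\!]_{\eta,a0}(h)\cup[\![Q]\!]_{\eta,a1}(h)\\
[\![(\mathbf{local}\,x)P]\!]_{\eta,a}(h)&=[\![P]\!]_{\eta[x\mapsto\nu(a)],a0}(h)\\
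[\![(\mathbf{abs}\,\vec x;c)P]\!]_{\eta,a}(h)&=\bigcup_{\vec t\,:\ d\,\vdash\,c\eta[\vec x\mapsto\vec t]}\Big([\![P]\!]_{\eta[\vec x\mapsto\vec t],a\vec t}(h)\cup\{(a\vec t,\emptyset)\mid h'=\epsilon\}\Big)\\
[\![\mathbf{next}\,P]\!]_{\eta,a}(h)&=[\![P]\!]_{\eta,a0}(h')\\
[\![\mathbf{unless}\ c\ \mathbf{next}\,P]\!]_{\eta,a}(h)&=[\![P]\!]_{\eta,a0}(h')\ \text{ if }d\nvdash c\eta,\text{ and }\emptyset\text{ otherwise}\\
[\![p(\vec t)]\!]_{\eta,a}(h)&=[\![P]\!]_{[\vec x\mapsto\vec t\eta],a0}(h)\quad\text{where }p(\vec x)\mathrel{:=}P.
\end{aligned}$$

Every recursive call shortens the history, so these equations have a unique solution.

**Lemma 1 (Continuity).** *The map $d\mapsto[\![P]\!]_{\eta,a}(h.d)$ is monotone. Each event in $[\![P]\!]_{\eta,a}(h.d)$ already belongs to $[\![P]\!]_{\eta,a}(h.d_0)$ for some finite $d_0\subseteq d$.*

*Proof.* An event arises along a finite path through the equations. The tests on the last store along this path are positive, because an **unless** evaluated on the last store contributes nothing. Apply (E1). ∎

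**Definition 3 (Runs).** Let $D=[\![N]\!]_{id,\epsilon}$. The *run* of $N$ is the sequence $M_1M_2\dots$ in which $M_i$ is the least store $d$ with $\mathit{told}(D(M_{<i}.d))\subseteq d$. The run *terminates at* $i$ if $D(M_{\le i})$ is finite.

### 3.2 Semantic Correspondence

**Theorem 1 (Soundness and completeness).** *Let $N$ be any process, with run $M$. Then $N$ completes $n$ time-units iff its run terminates at $1,\dots,n$. In that case every computation completing them has the outputs $\exists M_1,\dots,\exists M_n$, and the steps can be scheduled in any order.*

*In particular, taking $N=P\parallel\mathit{In}(s)$, the denotation of $P$ determines $io(P)$ and $sp(P)$.*

*Proof.* Label agents with addresses as in Definition 2. Distinct agents receive distinct addresses. Call a computation *canonical* if a **local** at address $a$ chooses $\nu(a)$, without testing freshness.

*Canonical computations suffice.* At a given point of a computation, call a variable *known* if it is free in $N$ or has already been chosen by a **local**. Suppose that some firing uses a tuple containing an unknown variable $z$, and take the first such firing. Until then, all free variables of the configuration are known. By (E2), exchanging $z$ with any other unknown variable gives another enabled firing. There are infinitely many of these, they stay enabled, and a step consumes at most one. So the time-unit is never completed.

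Hence, in a computation of either kind that completes its time-units, only known variables occur. In particular $\nu(a)$ is fresh when it is chosen. Renaming each local variable to its name turns such an ordinary computation into a canonical one, and conversely.

*One time-unit.* Suppose that $i-1$ time-units have been completed canonically, with stores $M_{<i}$. Suppose also that the finitely many agents now present are those that the equations reach after consuming $M_{<i}$.

For a store $d$, let $G(d)$ be the set of agents generated from them by splitting, opening locals, unfolding calls, and performing the firings enabled by $d$. By Definition 2, $D(M_{<i}.d)$ has one event for each tell in $G(d)$ and one for each of these firings. By induction on its length, a canonical computation keeps its store inside $M_i$ and its agents inside $G(M_i)$.

If $D(M_{\le i})$ is finite, only finitely many firings are possible. By guardedness, each initial agent and each fired body generates finitely many agents without further firings. So $G(M_i)$ is finite, and every canonical computation stops.

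Conversely, suppose that a canonical computation stops with store $d$. It has generated all of $G(d)$ and performed all its tells and firings. So $D(M_{<i}.d)$ is finite and tells only members of $d$. This gives $M_i\subseteq d$, hence $d=M_i$.

The agents passed to the next time-unit are the bodies of the **next** agents, and of the **unless** agents whose guard $M_i$ does not entail. These are the agents reached by the equations, which completes the induction. ∎

## 4 Full Abstraction

The semantics of Section 3 records addresses, which no context can see. We now determine exactly what contexts can see.

In this section the constraint system is *free*. Basic constraints are atoms $q(\vec t)$, without equality or axioms, and the signature has infinitely many predicate and function symbols of each arity. Thus $d\vdash\exists\vec y\,B$ iff $d$ contains an instance of $B$ obtained by substituting for $\vec y$. The cryptographic constraint system of FOP is of this kind, once spare symbols are added.

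From now on, substitutions $\sigma,\tau,\dots$ act on names only. For finite stores, $\exists d\equiv\exists d'$ iff each can be mapped into the other by a substitution.

An abstraction is *safe* if all its parameters occur free in its guard. On a finite store, a safe abstraction has finitely many firings, all on subterms of the store. An unsafe abstraction has none or infinitely many.

**Definition 4 (Contextual equivalence).** Fix a list $\vec x$ containing the free variables of the processes to be compared. A *context* $C$ is a program with any number of holes, possibly under binders and inside its own declarations. A hole counts as having the free variables $\vec x$. We write $P\approx Q$ if $io(C[P])=io(C[Q])$ for every context $C$.

### 4.1 Plays

Let $\mathsf{call}$ be a predicate symbol outside the signature. The *server* of $P$ is the procedure
$$S_P\mathrel{:=}(\mathbf{abs}\,u,\vec x;\mathsf{call}(u,\vec x))\,P\ \parallel\ \mathbf{next}\,S_P .$$
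Put $D_P=[\![S_P]\!]_{id,0}$. This function depends only on the denotation of $P$.

**Definition 5 (Matchings and responses).** Let $K$ and $h$ be histories of finite stores, of equal length. A *matching* of $K$ with $h$ is a substitution $\sigma$ that maps the names of $K$ injectively to names and satisfies $K\sigma=h$. It is arbitrary on other names. We write $K\cong h$ if a matching exists.

A *clause* $B\to\beta$ consists of a finite set $B$ of atoms and an atom $\beta$. Let $\Gamma$ be a set of clauses and let $K\cong h$. A store $d$ is *$(\Gamma,K,h)$-closed* if
$$B\sigma\subseteq d\ \text{ implies }\ \beta\sigma\in d$$
for every $B\to\beta$ in $\Gamma$ and every matching $\sigma$ of $K$ with $h$.

The *response* $r_P(\Gamma,K,h)$ is the least $(\Gamma,K,h)$-closed store $d$ that contains $\mathit{told}(D_P(h.d))$. It *converges* if both $d$ and $D_P(h.d)$ are finite.

So a clause may refer to names seen in the past, but only up to the symmetries of the past. Its other names are universally quantified.

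**Definition 6 (Plays).** A *play* is a sequence $(\Gamma_1,K_1)\dots(\Gamma_n,K_n)$, with $n\ge1$, of finite sets of clauses and finite stores. These may mention $\mathsf{call}$. The process $P$ *realizes* the play if there is a history $h$ of length $n$ such that:

1. for each $i\le n$, we have $K_{<i}\cong h_{<i}$, and $h_i$ is the response $r_P(\Gamma_i,K_{<i},h_{<i})$, which converges;
2. $K_n\sigma\subseteq h_n$ for some matching $\sigma$ of $K_{<n}$ with $h_{<n}$, and $h_n\tau\subseteq K_n$ for some matching $\tau$ of $h_{<n}$ with $K_{<n}$.

We write $\mathit{Pl}(P)$ for the set of plays realized by $P$.

The last store is compared more loosely than the earlier ones. A context needs one more time-unit to count names, and the process may diverge in that time-unit.

### 4.2 From Contexts to Plays

Given a context $C$, let $R_C$ result from replacing each hole by $(\mathbf{local}\,u)\,\mathbf{tell}(\mathsf{call}(u,\vec x))$.

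**Lemma 2 (Triggers).** *On any input, $C[P]$ completes $n$ time-units iff $S_P\parallel R_C$ does. The outputs of the former are those of the latter with the $\mathsf{call}$ atoms deleted.*

*Proof.* Activating a hole with $\vec x$ instantiated to $\vec t$ corresponds to telling $\mathsf{call}(u,\vec t)$ for a fresh $u$. The server fires on this atom exactly once, in the same time-unit, and starts $P[\vec t/\vec x]$. No other guard mentions $\mathsf{call}$.

So a terminating computation of $C[P]$ yields one of $S_P\parallel R_C$, by inserting finitely many steps for each activation and each time-unit. Deleting these steps gives the converse. ∎

Next we remove local variables and recursion from the environment. Given $R$ and $n$, construct $R^\circ$ as follows.

- Unfold calls until all remaining ones lie under at least $n$ delays, and replace those by **skip**. Rename bound variables apart.
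- Remove each binder $(\mathbf{local}\,x)$ and replace $x$ by $g(\vec y)$. Here $\vec y$ lists the parameters of the enclosing abstractions, and $g$ is a new function symbol for this occurrence.
- Add $\mathbf{tell}(\ell(\vec y))$ in parallel to the body of each abstraction. Here $\vec y$ lists its parameters and those of the enclosing abstractions, and $\ell$ is a new predicate symbol for this occurrence.

**Lemma 3 (Clausal form).** *Let $N$ and $N'$ be processes that do not contain the new symbols.*

*(a) $N\parallel R$ completes $n$ time-units iff $N\parallel R^\circ$ does. If $N\parallel R^\circ$ and $N'\parallel R^\circ$ have equivalent outputs in these time-units, then so do $N\parallel R$ and $N'\parallel R$.*

*(b) Suppose that $N\parallel R^\circ$ completes $i-1$ time-units with stores $M_{<i}$. There is a finite set $\Gamma_i$ of clauses such that, for every $h\cong M_{<i}$, a store $d$ contains $\mathit{told}([\![R^\circ]\!](h.d))$ iff it is $(\Gamma_i,M_{<i},h)$-closed. If $d$ is closed and finite, then $[\![R^\circ]\!](h.d)$ is finite.*

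In (b) the valuation is the identity. The address is immaterial, since $R^\circ$ has no **local**.

*Proof.* (a) After unfolding, each occurrence of **local** is executed at most once for each value $\vec t$ of $\vec y$. So the variable it chooses can be indexed by the term $g(\vec t)$. Let $\lfloor\cdot\rfloor$ erase the $\ell$-atoms and replace each maximal subterm headed by a new symbol with a variable indexed by that subterm. This replacement is injective on terms.

No guard can look inside $g(\vec t)$. Indeed, $N$ does not contain $g$, and in a guard of $R^\circ$ the arguments of $g$ are already instantiated when the guard becomes active. No guard mentions $\ell$. Hence $\lfloor\cdot\rfloor$ maps the firings of a safe abstraction bijectively to those of its counterpart. An unsafe abstraction is enabled on one side iff it is enabled on the other. So terminating computations correspond step by step, apart from the $\ell$-tells and the **local** steps, and their stores are related by $\lfloor\cdot\rfloor$.

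Suppose that $d\sigma\subseteq d'$. Send each name $y$ of $\lfloor d\rfloor$ to $\lfloor y\sigma\rfloor$, and the variable indexed by $g(\vec t)$ to $\lfloor g(\vec t)\sigma\rfloor$. This maps $\lfloor d\rfloor$ into $\lfloor d'\rfloor$, which proves the claim about outputs.

(b) At the start of time-unit $i$ there are finitely many agents descending from $R^\circ$. The values of their instantiated parameters are recorded in $\ell$-atoms, so their names occur in $M_{<i}$.

For each $\mathbf{tell}(\beta)$ in these agents that is not under a delay, form a clause $B\to\beta$. The set $B$ collects the atoms in the guards above this tell. Replace the parameters and quantified variables of those guards by distinct names not occurring in $M_{<i}$. Let $\Gamma_i$ be the set of these clauses.

Let $\sigma_0$ be a matching of $M_{<i}$ with $h$. By (E2), and since $R^\circ$ creates no names, the agents reached after $h$ are the $\sigma_0$-images of those reached after $M_{<i}$. So the atoms told on $h.d$ are the $\beta\sigma$ with $B\sigma\subseteq d$, where $\sigma$ agrees with $\sigma_0$ on the names of $M_{<i}$. The set of told atoms does not depend on $\sigma_0$. We may therefore let $\sigma$ range over all matchings, which gives the first claim.

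Distinct firings tell distinct $\ell$-atoms. So a finite closed store allows only finitely many firings, and hence finitely many events. ∎

### 4.3 From Plays to Contexts

A context cannot mention the private names of a process. It can, however, compute all matchings of the expected past with the actual past, with a delay of one time-unit.

Let $B$ be a finite set of atoms whose names are $\vec y$. Let $\mathcal E$ be a finite set of equations $\vec u_j=\vec v_j$ between tuples of terms with names among $\vec y$. Treating names as parameters, define $\mathit{probe}(B,\mathcal E,F)$ as
$$(\mathbf{abs}\,\vec y;B)\Big(\prod_j\big(\mathbf{tell}(e_j(\vec y,\vec u_j))\parallel\mathbf{when}\ e_j(\vec y,\vec v_j)\ \mathbf{do}\ \mathbf{tell}(f(\vec y))\big)\parallel\mathbf{unless}\ f(\vec y)\ \mathbf{next}\ \mathbf{tell}(F(\vec y))\Big),$$
where the predicates $e_j$ and $f$ are used nowhere else.

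The probe is safe. In the next time-unit it tells $F(\vec y\sigma)$ exactly when $B\sigma$ lies in the current final store and $\vec u_j\sigma\neq\vec v_j\sigma$ for all $j$.

**Lemma 4 (Definability).** *Suppose that $P$ realizes the play $(\Gamma_1,K_1)\dots(\Gamma_n,K_n)$, and let $Q$ be a process. There is a process $T$ such that, if $io(S_P\parallel T)=io(S_Q\parallel T)$, then $Q$ realizes the play.*

*Proof.* Let $\Pi$ be a finite set of predicates containing $\mathsf{call}$ and those of $P$, $Q$, their declarations and the play. Take new predicates $E_i$ and $X_{i,q}$, for $q\in\Pi$. Let $\vec z_i$ list the names of $K_{\le i}$, and put
$$B_i=\{E_{i-1}(\vec z_{i-1})\}\cup K_i,\qquad\mathcal E_i=\{\vec u=\vec v\mid q(\vec u),q(\vec v)\text{ are distinct atoms of }K_i\}.$$
Define $T=\mathbf{tell}(E_0)\parallel\prod_{i=1}^n\mathbf{next}^{i-1}T_i$, where $T_i$ is the parallel composition of:

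- $(\mathbf{abs}\,\vec z_{i-1},\vec y;E_{i-1}(\vec z_{i-1})\sqcup B)\,\mathbf{tell}(\beta)$ for each $B\to\beta$ in $\Gamma_i$, where $\vec y$ lists the other names of the clause;
- $\mathit{probe}(B_i,\mathcal E_i,E_i)$;
- $\mathit{probe}\big(B_i\cup\{q(\vec w)\},\ \mathcal E_i\cup\{\vec w=\vec u\mid q(\vec u)\in K_i\},\ X_{i,q}\big)$ for each $q\in\Pi$, where $\vec w$ is a tuple of new distinct names.

Consider the run of $S_P\parallel T$ or of $S_Q\parallel T$, and let $h_j$ be the set of $\Pi$-atoms in its $j$th store. Call time-unit $i$ *faithful* if the earlier ones are completed, $K_{<i}\cong h_{<i}$, and the $E_{i-1}$-atoms at time $i$ are exactly the $E_{i-1}(\vec z_{i-1}\sigma)$ for the matchings $\sigma$ of $K_{<i}$ with $h_{<i}$. Time-unit 1 is faithful. A faithful time-unit $i$ has three properties.

**(F1)** *The set $h_i$ is the response to $(\Gamma_i,K_{<i},h_{<i})$, and the time-unit is completed iff this response converges.*

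The server reads and tells only $\Pi$-atoms. The first group of agents in $T_i$ imposes exactly the closure condition, and the probes tell no $\Pi$-atom. If the response converges, the safe abstractions of $T_i$ fire finitely often. An unsafe one does not fire, since it would make $h_i$ infinite. The converse follows from Theorem 1.

**(F2)** *Once it is completed, $E_i(\vec z_i\sigma)$ is told at time $i+1$ iff $\sigma$ matches $K_{<i}$ with $h_{<i}$ and maps the atoms of $K_i$ injectively into $h_i$. No $X_{i,q}$-atom is told at time $i+1$ iff $K_i\sigma=h_i$ for all these $\sigma$.*

This is the specification of the probes.

**(F3)** *If it is completed and $K_{\le i}\cong h_{\le i}$, then time-unit $i+1$ is faithful and has no $X_{i,q}$-atom.*

Every matching of $K_{\le i}$ with $h_{\le i}$ satisfies the condition in (F2). Conversely, let $\sigma$ satisfy that condition. Since $|K_i|=|h_i|$, we have $K_{\le i}\sigma=h_{\le i}$. Compose $\sigma$ with a matching of $h_{\le i}$ with $K_{\le i}$. The result permutes each finite set $K_j$, for $j\le i$. So some positive power of it fixes all their atoms, and hence fixes $\vec z_i$. Therefore $\sigma$ maps $\vec z_i$ injectively to names, and is a matching.

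Since $P$ realizes the play, (F1) and (F3) show that $S_P\parallel T$ completes $n$ faithful time-units. Write $h$ for its $\Pi$-parts. By hypothesis, $S_Q\parallel T$ also completes $n$ time-units, with equivalent outputs. Write $h'$ for its $\Pi$-parts.

Suppose that time-unit $i<n$ is faithful for $Q$. At time $i+1$, the store of $P$ has an $E_i$-atom and no $X_{i,q}$-atom, so the same holds for $Q$. Take $E_i(\vec z_i\sigma)$ in the store of $Q$. By (F2), $K_{\le i}\sigma=h'_{\le i}$.

A substitution from the store of $Q$ into that of $P$ sends $\vec z_i\sigma$ to a tuple of distinct names, by faithfulness for $P$. So $\vec z_i\sigma$ is itself a tuple of distinct names, and $K_{\le i}\cong h'_{\le i}$. By (F3), time-unit $i+1$ is faithful for $Q$. By induction and (F1), $h'$ satisfies condition 1 of Definition 6.

Finally, a substitution from either $n$th store into the other maps an $E_{n-1}$-atom to an $E_{n-1}$-atom. Both atoms come from matchings with $K_{<n}$. So the substitution is a matching between $h_{<n}$ and $h'_{<n}$, and it maps one of $h_n,h'_n$ into the other. Composing these two substitutions with the matchings of condition 2 for $P$ gives condition 2 for $Q$. ∎

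**Theorem 2 (Full abstraction).** *Over the free constraint system, for all utcc processes $P$ and $Q$,*
$$P\approx Q\quad\text{iff}\quad\mathit{Pl}(P)=\mathit{Pl}(Q).$$

*Proof.* ($\Rightarrow$) Let $P$ realize a play, and take $T$ from Lemma 4. Rename $\mathsf{call}$ to a symbol of the signature that occurs nowhere else. Then $S_{[\cdot]}\parallel T$ is a context, so $Q$ realizes the play. The other inclusion is symmetric.

($\Leftarrow$) Suppose that $C[P]$ completes $n$ time-units on input $s$, and put $R=R_C\parallel\mathit{In}(s)$. By Lemmas 2 and 3(a), $S_P\parallel R^\circ$ completes $n$ time-units. Let $M$ be its run, and take $\Gamma_1,\dots,\Gamma_n$ from Lemma 3(b).

Then $M_i=r_P(\Gamma_i,M_{<i},M_{<i})$, so $P$ realizes $(\Gamma_1,M_1)\dots(\Gamma_n,M_n)$. Hence $Q$ realizes it too, with some history $h$. By Lemma 3(b) and induction on $i$, the run of $S_Q\parallel R^\circ$ begins with $h$ and terminates at $1,\dots,n$.

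Definition 6 gives $\exists h_i\equiv\exists M_i$ for all $i\le n$. By Theorem 1 and Lemmas 3(a) and 2, $C[Q]$ completes $n$ time-units on $s$ with the same outputs as $C[P]$. The converse is symmetric. ∎

Since $\approx$ is a congruence, every operator of utcc induces an operator on the sets $\mathit{Pl}(P)$. These sets thus form a compositional model. Every compositional semantics that determines $io$ distinguishes at least the processes that this model distinguishes.

One might expect a context lemma in the style of Mason and Talcott (1991), reducing all contexts to parallel ones and substitutions. It fails, which is why plays need the server.

**Example 2 (Parallel contexts are not enough).** Let $\Omega=(\mathbf{abs}\,v;\mathit{true})\,\mathbf{skip}$, which diverges, and let
$$Q=\mathbf{tell}(\mathsf{out}(z))\parallel\mathbf{next}\,\Omega,\qquad P=Q\parallel(\mathbf{local}\,y)\,\mathbf{tell}(\mathsf{out}(y)).$$
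For every term $t$ and process $R$, we have $io(P[t/z]\parallel R)=io(Q[t/z]\parallel R)$.

Indeed, neither side completes the second time-unit. In the first, Lemma 3 lets us replace $R$ and the input by clauses. The store for $Q$ is contained in the store for $P$. Sending the name of $y$ to $t$ maps the latter into the former, and each atom has finitely many preimages. So the two stores are finite together, and are then equivalent.

However, in the context $\mathbf{tell}(\mathsf{out}(k))\parallel(\mathbf{abs}\,z;\mathsf{out}(z))[\cdot]$, with $k$ a constant, $Q$ completes the first time-unit and $P$ does not.

### 4.4 Stable Histories

A closure operator is determined by its fixpoints. We now prove an analogue for plays, in which no clauses appear in the denotation.

**Definition 7 (Stable histories).** Let $h$ be a history of finite stores. Let $\mathit{Th}_i(h)$ be the set of all clauses $\gamma$ for which $h_i$ is $(\{\gamma\},h_{<i},h_{<i})$-closed. The history $h$ is *stable* for $P$ if, for every $i$, the response $r_P(\mathit{Th}_i(h),h_{<i},h_{<i})$ converges and equals $h_i$.

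We write $\mathit{St}(P)$ for the set of all $K$ with $K\cong h$ for some stable $h$. The process $P$ is *responsive* if $r_P(\emptyset,h,h)$ converges for every stable $h$.

If $h$ has no names, then $\mathit{Th}_i(h)$ contains $\emptyset\to\beta$ for each $\beta\in h_i$. Stability then says that the server terminates and adds nothing to $h$, as in the strongest postcondition.

A process is responsive if, in it and in its declarations, every abstraction with parameters is safe and has a body of the form $\mathbf{next}\,P'$. In that case a time-unit without new calls tells finitely many atoms, and so has finitely many firings. This covers all tcc programs.

**Lemma 5 (Properties of stable histories).**

*(a) A history $h$ is stable for $P$ iff each $h_i$ is a convergent response $r_P(\Gamma_i,K_{<i},h_{<i})$, for some finite $\Gamma_i$ and some $K_{<i}\cong h_{<i}$.*

*(b) If $h$ and $g$ are stable for $P$ and $h\cong g$, then $h=g$.*

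*Proof.* (a) Suppose that $h_i$ is such a response. After renaming names in $\Gamma_i$ we may assume $K_{<i}=h_{<i}$, so that $\Gamma_i\subseteq\mathit{Th}_i(h)$. The response to $\mathit{Th}_i(h)$ contains the response to $\Gamma_i$, which is $h_i$. It is also contained in $h_i$, by minimality.

Conversely, let $h$ be stable. The responses to the finite subsets of $\mathit{Th}_i(h)$ form a directed family. By Lemma 1 and the finiteness of clause bodies, their union is the response to $\mathit{Th}_i(h)$, namely $h_i$. As $h_i$ is finite, it belongs to the family.

(b) Suppose that $h_{<i}=g_{<i}$. Closure under clauses is preserved by bijective renamings of names, so $g_i$ is $(\mathit{Th}_i(h),h_{<i},g_{<i})$-closed. It also contains $\mathit{told}(D_P(h_{<i}.g_i))$. So $h_i\subseteq g_i$, and the two sets have the same size. ∎

**Theorem 3 (Full abstraction by resting points).** *If $\mathit{St}(P)=\mathit{St}(Q)$, then $P\approx Q$. The converse holds when $P$ and $Q$ are responsive.*

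*Proof.* Assume that $\mathit{St}(P)=\mathit{St}(Q)$, and let $P$ realize a play $(\Gamma_i,K_i)_{i\le n}$ with history $h$. We show by induction on $i$ that the successive responses $h'_i$ of $Q$ converge and satisfy $h'_{\le i}\cong h_{\le i}$.

By Lemma 5(a), $h_{\le i}$ is stable for $P$. So $Q$ has a stable history $g\cong h_{\le i}$. Both $g_{<i}$ and $h'_{<i}$ are stable for $Q$, so they are equal by Lemma 5(b).

The store $g_i$ is $(\Gamma_i,K_{<i},g_{<i})$-closed, because $g\cong h_{\le i}$. It also contains $\mathit{told}(D_Q(g))$. Hence $h'_i\subseteq g_i$, the response $h'_i$ converges, and $|h'_i|\le|h_i|$.

Now $h'_{\le i}$ is stable for $Q$. The same argument with $P$ and $Q$ exchanged gives $|h_i|\le|h'_i|$. Thus $h'_i=g_i$, which completes the induction. So $Q$ realizes the play. By symmetry and Theorem 2, $P\approx Q$.

Conversely, let $P\approx Q$, and let $h$ be stable for $P$, of length $n$. Choose finite sets $\Gamma_i$ as in Lemma 5(a), with $K=h$, and put $d=r_P(\emptyset,h,h)$. By responsiveness, $P$ realizes $(\Gamma_1,h_1)\dots(\Gamma_n,h_n)(\emptyset,d)$. By Theorem 2, so does $Q$, with some history $h'$. Then $h'_{\le n}\cong h$, and $h'_{\le n}$ is stable for $Q$ by Lemma 5(a). The other inclusion is symmetric. ∎

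## 5 Abstract Interpretation

We return to an arbitrary constraint system. A history $h$ is *quiescent* for $P$ at $(\eta,a)$ if $\mathit{told}([\![P]\!]_{\eta,a}(h_{\le i}))\subseteq h_i$ for all $i$. Every prefix of the run of $P\parallel\mathit{In}(s)$ is quiescent for $P$ at $(id,0)$.

Let $\alpha$ be any function from stores onto a set $\mathcal A$, applied pointwise to histories. We define sets $Z^\alpha(P)\subseteq\mathcal A^*$, passing valuations and addresses as in Definition 2. The empty sequence always belongs to $Z^\alpha(P)$. A sequence $e.w$ belongs to it under the following conditions.

| Process | Condition on $e.w$ |
|---|---|
| $\mathbf{skip}$ | none |
| $\mathbf{tell}(b)$ | $e\in\alpha\{d\mid b\eta\in d\}$ |
| $P\parallel Q$ | $e.w\in Z^\alpha(P)\cap Z^\alpha(Q)$ |
| $(\mathbf{local}\,x)P$, or a call with body $P$ | $e.w\in Z^\alpha(P)$ |
| $(\mathbf{abs}\,\vec x;c)P$ | for all $\vec t$: $e\in\alpha\{d\mid d\nvdash c\eta[\vec x\mapsto\vec t]\}$ or $e.w\in Z^\alpha(P)$ |
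| $\mathbf{next}\,P$ | $w\in Z^\alpha(P)$ |
| $\mathbf{unless}\ c\ \mathbf{next}\,P$ | $e\in\alpha\{d\mid d\vdash c\eta\}$ or $w\in Z^\alpha(P)$ |

**Proposition 2 (Soundness of the approximation).** *If $h$ is quiescent for $P$, then $\alpha(h)\in Z^\alpha(P)$. The converse holds when $\alpha$ is the identity. Moreover, the rule for* **unless** *is optimal: for every set $S$ of histories,*
$$\alpha\{d.h\mid d\vdash c\text{ or }h\in S\}=\{e.w\mid e\in\alpha\{d\mid d\vdash c\}\text{ or }w\in\alpha(S)\}.$$

*Proof.* By Definition 2, the quiescent histories satisfy the conditions of the table with $\alpha=id$. These conditions have a unique solution by guardedness, so $Z^{id}(P)$ is the set of quiescent histories.

Each condition is positive in the sets $Z^\alpha$, and $d\in Y$ implies $\alpha(d)\in\alpha(Y)$. Induction on the length of $h$, and then on the unfolding of $P$ up to its delays, gives soundness. The displayed equality holds because $\alpha$ is onto. ∎

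FOP approximate every **unless** process by $\mathcal A^\omega$, and argue that nothing better is safe. But their $\alpha$ is monotone, so $d\vdash c$ implies $\alpha(d)\vdash\alpha(c)$. Hence
$${\uparrow}\alpha(c).\mathcal A^\omega\ \cup\ \mathcal A.[\![P]\!]^\alpha$$
is a safe replacement in their own framework. For instance, a groundness analysis of $\mathbf{unless}\ x=a\ \mathbf{next}\ \mathbf{tell}(y=b)$ now concludes that $x$ is ground in the first time-unit or $y$ is ground in the second.

## 6 Concluding Remarks

The closest earlier work is that of FOP, whose restriction to locally independent programs follows Nielsen et al. (2002). Olarte and Valencia (2008a) characterize a symbolic operational semantics of utcc, for locally independent processes with no **unless** under an abstraction. Our results concern the concrete operational semantics and need neither restriction.

The models of Saraswat et al. (1994; 1996) treat timed languages without parametric asks. Comini et al. (2011; 2017) give a fully abstract semantics and an analysis framework for tccp, and already use two-sided approximations to handle negative information. That language has no parametric ask either.

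Haemmerlé (2011) studies linear ccp, which has universal asks and scope extrusion, and shows that barbed congruence coincides with labelled bisimilarity. His calculus is untimed and nondeterministic, and that result is for evaluation contexts. Example 2 shows that such contexts are too weak in utcc. Finally, stable histories resemble the stable models of Gelfond and Lifschitz (1988): a candidate determines a program, whose least model must give the candidate back.

Two questions remain open. First, Theorem 1 holds for every first-order constraint system, but Theorems 2 and 3 are proved only for the free one. With equations in the store, one call may start several copies of a process and probes no longer test syntactic identity, so Lemmas 2 and 4 would need new arguments. Second, the operators on sets of plays are obtained through representatives in the model of Section 3. We do not have a closed formula for parallel composition directly on plays or on stable histories.
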